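\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\RCAs}{\ensuremath{\mathsf{RCA}_0^*}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\WWKL}{\ensuremath{\mathsf{WWKL}}}
\newcommand{\WWKLz}{\ensuremath{\mathsf{WWKL}_0}}
\newcommand{\POS}{\ensuremath{\mathsf{POS}}}
\newcommand{\PMD}{\ensuremath{\mathsf{PMD}}}
\newcommand{\EQ}{\ensuremath{\mathsf{EQ}}}
\newcommand{\REG}{\ensuremath{\mathsf{G}_\delta\text{-}\mathsf{REG}}}
\newcommand{\Geps}{\ensuremath{\mathsf{G}_\delta\text{-}\varepsilon}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\fl}{\underline{f}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

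\begin{document}

\title{Dominating functions, positive measure and induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kjos-Hanssen, Miller and Solomon proved that every positive measure dominating
set computes a uniformly almost everywhere dominating function, and that $\WWKLz$
proves the corresponding equivalence of regularity principles. We strengthen both
results. A function that dominates one fixed Turing functional with positive
probability is \emph{itself} uniformly almost everywhere dominating. This holds
over every oracle, and the functions in question are exactly those for which a
certain series converges. Positive measure cannot be weakened to full Hausdorff
dimension. In reverse mathematics, we show that $\WWKLz+\POS$ proves the regularity
of every arithmetical class and that its first order part is exactly Peano
arithmetic. We also identify the weakest extension of $\RCA$ that proves
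$\POS\to\REG$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lebesgue measure $\mu$ on $2^\omega$ is inner regular. Dobrinen and Simpson
\cite{DS} set out to find the logical strength of this fact for $G_\delta$ sets
$G$, and considered three forms of it.
\begin{enumerate}
\item $\REG$: each $G$ has an $F_\sigma$ subset of measure $\mu(G)$.
\item $\Geps$: each $G$ has closed subsets with measures arbitrarily close to $\mu(G)$.
\item $\POS$: each $G$ of positive measure has a closed subset of positive measure.
\end{enumerate}
These correspond to three domination properties, which we state over an oracle
$A$. The original definitions are the case $A=\emptyset$, and in that case we drop
the words ``over $A$''. We say that $f$ \emph{dominates} $g$ if $g$ is total and
$g(n)\le f(n)$ for all but finitely many $n$. For a Turing functional $\Phi$, let
$\Tot^A(\Phi)$ be the class of $X$ such that $\Phi^{A\oplus X}$ is total.

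\begin{defn}[Dobrinen and Simpson \cite{DS}; Kjos-Hanssen \cite{KH}]
A set $B$ is
\begin{enumerate}
\item \emph{uniformly almost everywhere (u.a.e.) dominating over $A$} if some
$f\le_T B$ dominates, for almost every $X$, all functions $g\le_T A\oplus X$;
\item \emph{almost everywhere (a.e.) dominating over $A$} if for almost every $X$,
each function $g\le_T A\oplus X$ is dominated by some $f\le_T B$;
\item \emph{positive measure (p.m.) dominating over $A$} if whenever
$\mu(\Tot^A(\Phi))>0$, some $f\le_T B$ dominates $\Phi^{A\oplus X}$ for a class of
$X$ of positive measure.
\end{enumerate}
\end{defn}

Write $A\le_{LR}B$ if every $B$-random set is $A$-random. Extending work of Binns,
Kjos-Hanssen, Lerman and Solomon \cite{BKLS}, Kjos-Hanssen \cite{KH} showed that $B$
is p.m.\ dominating if and only if $\emptyset'\le_{LR}B$. He also found a single
functional on which this can be tested \cite[Theorem 3.3]{KH}. Our starting point
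is the following theorem.

\begin{thm}[Kjos-Hanssen, Miller and Solomon \cite{KMS}]\label{thm:kms}
Every p.m.\ dominating set is u.a.e.\ dominating. The implication $\POS\to\REG$ is
provable in $\WWKLz$ and is not provable in $\RCA$.
\end{thm}

Simpson \cite{Si09} extended the degree theoretic part to the levels of the
effective Borel hierarchy. Zhao \cite{Zh} recently deduced from it that domination
on a set of inputs of positive lower density gives the same degrees. These are all
results about Turing degrees. The proof of Theorem \ref{thm:kms} uses the given
function as an oracle, passes through $\le_{LR}$, and produces a new function.
Relativized to $A$, it produces a function computable from $A\oplus B$ rather than
from $B$. We ask instead about the given function.

\begin{defn}
A function $f$ is \emph{u.a.e.\ dominating over $A$} if for almost every $X$ it
dominates all functions $g\le_T A\oplus X$ (as in \cite{CGM}). It is \emph{p.m.\
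dominating over $A$} if whenever $\mu(\Tot^A(\Phi))>0$, it dominates
$\Phi^{A\oplus X}$ for a class of $X$ of positive measure.
\end{defn}

In Section \ref{sec:main} we construct one functional $\Theta$ such that, for every
oracle $A$ and every function $f$,
\begin{gather*}
f\text{ dominates }\Theta^{A\oplus X}\text{ with positive probability}\\
\Leftrightarrow\ f\text{ is p.m.\ dominating over }A
\ \Leftrightarrow\ f\text{ is u.a.e.\ dominating over }A .
\end{gather*}
These conditions are also equivalent to the convergence of an explicit series. It
follows that the three properties of sets coincide for all pairs $A,B$, whether or
not $A\le_T B$. The proof does not use $\le_{LR}$. Section \ref{sec:sharp} shows
that the theorem for functions is sharp at both ends. The exceptional null set in
the conclusion must depend on $f$, and the hypothesis cannot be weakened to
positive Hausdorff measure for any gauge $\rho(n)2^{-n}$ with $\rho\to\infty$.

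The rest of the paper concerns reverse mathematics. Cholak, Greenberg and Miller
\cite{CGM} proved that $\REG$ does not imply $\ACA$, even with weak K\"onig's lemma.
In the other direction, $\WWKLz+\POS$ proves $\Sigma^0_2$ bounding, by Avigad, Dean
and Rute \cite{ADR} (see also the remarks of Miller recorded there). We show that
it has the same $\Pi^1_1$ theorems as $\ACA$. We also show that it proves
regularity for every arithmetical class, which for $\omega$-models can be read off
from \cite{Si09}. Both results hold with the base theory lowered to $\RCAs$. After
fixing codes in Section \ref{sec:codes}, we derive them in Section \ref{sec:rca}
from a domination form of $\POS$, with no use of weak weak K\"onig's lemma. In
Section \ref{sec:wwkl} we return to $\POS$ itself and determine exactly what must be
added to $\RCA$ to prove $\POS\to\REG$.

We follow \cite{DH} for randomness and \cite{SOSOA} for reverse mathematics.
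``Random'' means Martin-L\"of random. The Turing functionals are listed as
$\Phi_0,\Phi_1,\dots$, and a computation of $s$ steps reads at most the first $s$
bits of its oracle. The $x$th column of $X$ is $X^{[x]}$. For a dyadic rational
$r\in[0,1]$, $L_r$ is the lexicographically initial clopen class of measure $r$, so
$L_r$ grows with $r$. Finally, $\fl(x)=\min_{y\ge x}f(y)$ is the largest
nondecreasing function below $f$.

\section{From positive measure to measure one}\label{sec:main}

We link the two kinds of domination through a series.

\begin{defn}
An \emph{array} is a function $w$ from $\omega\times\omega$ to the dyadic rationals
in $[0,1]$ such that $w(x,n)=1$ for $n<x$, $w(x,n)$ is nonincreasing in $n$, and
\[
\sum_{x\le n}w(x,n)\le 1\quad\text{for every }n.
\]
We put $w(x,\infty)=\lim_n w(x,n)$ and $S_w(f)=\sum_x w(x,f(x))$.
\end{defn}

Note that $\sum_x w(x,\infty)\le1$. For $n\ge x$, think of $w(x,n)$ as the mass of
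the jobs begun at time $x$ that are unfinished at time $n$. Then $S_w(f)$ is the
mass of the jobs that miss the deadline set by $f$.

Our first functional samples the jobs independently and waits for those it has
sampled. The use of independent events to turn positive measure into a convergent
series is taken from \cite{KMS}. Accepting a small risk of waiting forever is
familiar from the proof that almost every degree is hyperimmune (see
\cite{Ku,DH}). Given an $A$-computable array $w$ and $c\ge1$, let
\begin{align*}
T_x(X)&=\text{the least }n\ge x\text{ such that }X^{[x]}\notin L_{2^{-c}w(x,n)},\\
\Theta_w^{A\oplus X}(n)&=\max_{x\le n}T_x(X).
\end{align*}
If there is no such $n$, then $T_x(X)=\infty$ and the computation diverges.

\begin{lem}\label{lem:sample}
$\mu(\Tot^A(\Theta_w))\ge1-2^{-c}$. If $f$ dominates $\Theta_w^{A\oplus X}$ for a
class of $X$ of positive measure, then $S_w(\fl)<\infty$.
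\end{lem}

\begin{proof}
For $n\ge x$ we have $T_x(X)>n$ exactly when $X^{[x]}\in L_{2^{-c}w(x,n)}$, and this
has probability $2^{-c}w(x,n)$. So some $T_x$ is infinite with probability at most
$2^{-c}\sum_x w(x,\infty)\le2^{-c}$.

Suppose that $f$ dominates $\Theta_w^{A\oplus X}$. For all large $x$ and all
$y\ge x$,
\[
x\le T_x(X)\le\Theta_w^{A\oplus X}(y)\le f(y),
\]
and so $x\le T_x(X)\le\fl(x)$. Under the hypothesis, then, $\fl(x)\ge x$ for all
large $x$, and with positive probability only finitely many of the events
$T_x>\fl(x)$ occur. These events depend on different columns, so they are
independent. By the second Borel--Cantelli lemma their probabilities have a finite
sum. For large $x$ the probability is $2^{-c}w(x,\fl(x))$.
\end{proof}

Next we define one array that accounts for all functionals. As in \cite{CGM}, let
$\Psi^{A\oplus 0^e1Y}=\Phi_e^{A\oplus Y}$. The \emph{checkpoints} of $Z\in2^\omega$
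are defined as follows. Let $r_0=0$, and let $r_{k+1}$ be the least $s>r_k$, if
there is one, such that for every $n\le r_k$, $\Psi^{A\oplus Z}(n)$ converges within
$s$ steps to a value less than $s$. If $\Psi^{A\oplus Z}$ is total, then $Z$ has
infinitely many checkpoints. For $x\le n$, let
\[
W(x,n)=\{Z: x\text{ is a checkpoint of }Z\text{ and at most one checkpoint of }Z
\text{ is in }(x,n]\}
\]
and $u^A(x,n)=\mu(W(x,n))/2$. For $n<x$, let $W(x,n)=2^\omega$ and $u^A(x,n)=1$.

The classes $W(x,n)$ are clopen, uniformly computable from $A$, and decreasing in
$n$. If $x\le n$ and $Z\in W(x,n)$, then $x$ is one of the last two checkpoints of
$Z$ in $[0,n]$. Hence $u^A$ is an array, and it is computable uniformly from $A$.
We wait for two further checkpoints so that the next lemma yields $f$ itself; with
only one, the argument would yield $f\circ f$.

\begin{lem}\label{lem:window}
Suppose that $S_{u^A}(\fl)<\infty$ and that $Y$ is $(A\oplus f)$-random. Then $f$
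dominates every function $g\le_T A\oplus Y$.
\end{lem}

\begin{proof}
The classes $W(x,\fl(x))=\bigcup_{y\ge x}W(x,f(y))$ are uniformly
$\Sigma^{A\oplus f}_1$, and their measures add up to at most $2S_{u^A}(\fl)$. They
therefore form a Solovay test relative to $A\oplus f$. Write
$g=\Phi_e^{A\oplus Y}$. The set $Z=0^e1Y$ is $(A\oplus f)$-random, so it lies in
only finitely many of these classes.

Let $r_0<r_1<\cdots$ be the checkpoints of $Z$. For all large $k$ we have
$Z\notin W(r_k,\fl(r_k))$, which means that $r_{k+2}\le\fl(r_k)$. For such $k$ and
$r_k\le n\le r_{k+1}$,
\[
g(n)<r_{k+2}\le\fl(r_k)\le f(n).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
For each $c\ge1$ there is a Turing functional $\Theta$ such that
$\mu(\Tot^A(\Theta))\ge1-2^{-c}$ for every $A$, and the following are equivalent
for every $A$ and every $f\colon\omega\to\omega$.
\begin{enumerate}
\item $f$ dominates $\Theta^{A\oplus X}$ for a class of $X$ of positive measure.
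\item $f$ is p.m.\ dominating over $A$.
\item $f$ is u.a.e.\ dominating over $A$.
\item $f$ dominates every function $g\le_T A\oplus Y$, for every
$(A\oplus f)$-random $Y$.
\item $S_w(\fl)<\infty$ for every $A$-computable array $w$.
\item $S_{u^A}(\fl)<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Theta^{A\oplus X}=\Theta_{u^A}^{A\oplus X}$. This is a single functional
because $u^A$ is uniformly computable from $A$. The implications
(4)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1) and (5)$\Rightarrow$(6) are
immediate. Lemma \ref{lem:sample} gives the bound on the measure,
(1)$\Rightarrow$(6) and (2)$\Rightarrow$(5). Lemma \ref{lem:window} gives
(6)$\Rightarrow$(4).
\end{proof}

Since $S_{u^A}(\fl)\le C$ is a $\Pi^0_1$ condition on $A$, $f$ and $C$, the relation
``$f$ is u.a.e.\ dominating over $A$'' is $\Sigma^0_2$. We give two further
consequences. The case $A=\emptyset$ of the first is the domination part of Theorem
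\ref{thm:kms}.

\begin{cor}\label{cor:sets}
For all sets $A$ and $B$, the following are equivalent:
\begin{enumerate}
\item $B$ is u.a.e.\ dominating over $A$,
\item $B$ is a.e.\ dominating over $A$,
\item $B$ is p.m.\ dominating over $A$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) because $B$ computes only countably
many functions. Given (3), some $f\le_T B$ satisfies Theorem \ref{thm:main}(1), and
this $f$ witnesses (1).
\end{proof}

The second says that one sufficiently random oracle decides the matter.

\begin{cor}
Let $X$ be both $A'$-random and $(A\oplus f)$-random. Then $f$ is u.a.e.\ dominating
over $A$ if and only if it dominates every function $g\le_T A\oplus X$.
\end{cor}

\begin{proof}
The forward direction is Theorem \ref{thm:main}(4). For the converse,
$\Tot^A(\Theta)$ is a $\Pi^A_2$ class of positive measure. It has a $\Pi^{A'}_1$
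subclass of positive measure by Kurtz \cite{Ku}, and this subclass contains a tail
$Z$ of $X$ by Ku\v{c}era \cite{Kuc}. As $f$ dominates $\Theta^{A\oplus Z}$, there is
an $m$ such that $Z$ lies in the $\Pi^{A\oplus f}_1$ class
\[
P=\{Y:(\forall n)(\forall x\le n)\ T_x(Y)\le\max(m,f(n))\}.
\]
Since $Z$ is $(A\oplus f)$-random, $\mu(P)>0$. Also $f(n)\ge n$ for large $n$, so $f$
dominates $\Theta^{A\oplus Y}$ for all $Y\in P$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Exceptional sets and Hausdorff measure}\label{sec:sharp}

In this section we show that neither end of the implication
(2)$\Rightarrow$(4) in Theorem \ref{thm:main} can be improved in the obvious way. We
take $A=\emptyset$, omit it from the notation, and write $u$ for $u^A$.

\begin{prop}\label{prop:escape}
If no computable function dominates the function $g$, then some nondecreasing
u.a.e.\ dominating function fails to dominate $g$.
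\end{prop}

\begin{proof}
We define $0=m_0<m_1<\cdots$ and give $f$ a constant value $t_j$ on
$[m_j,m_{j+1})$. Given $m_j$, let $\gamma=\sum_{x\ge m_j}u(x,\infty)$ and fix a
rational $q\in(\gamma,\gamma+2^{-j})$. For $m\ge m_j$, let $h(m)$ be the least
$t\ge m$ such that $\sum_{m_j\le x\le m}u(x,t)<q$. This $h$ is computable. So we can
choose $m\ge m_j$, larger than all earlier $t_i$, with $g(m)>h(m)$ and
$\sum_{x>m}u(x,\infty)<2^{-j}$. Put $m_{j+1}=m+1$ and $t_j=h(m)$. Then $f(m)<g(m)$,
and
\[
\sum_{m_j\le x\le m}u(x,f(x))<\gamma+2^{-j}
<\sum_{m_j\le x\le m}u(x,\infty)+2^{1-j}.
\]
Thus $f$ is nondecreasing and $S_u(f)\le5$. By Theorem \ref{thm:main}, $f$ is
u.a.e.\ dominating.
\end{proof}

Almost every set computes such a $g$ (see \cite{DH}). So there is no class of
positive measure on which all u.a.e.\ dominating functions succeed, and the
randomness notion in Theorem \ref{thm:main}(4) has to depend on $f$.

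We turn to the hypothesis. Given a nondecreasing unbounded
$\rho\colon\omega\to[1,\infty)$, let $\mathcal H^\rho$ be the Hausdorff measure in
which a cylinder of length $n$ costs $\rho(n)2^{-n}$. For $\rho(n)=n+1$, classes of
positive $\mathcal H^\rho$ measure have Hausdorff dimension $1$.

\begin{thm}\label{thm:hausdorff}
For every such $\rho$ there is a function $f$ that is not u.a.e.\ dominating, but
satisfies $\mathcal H^\rho\{X: f\text{ dominates }\Phi^X\}>0$ whenever
$\mu(\Tot(\Phi))>0$.
\end{thm}

\begin{proof}
Fix a nondecreasing u.a.e.\ dominating $f_0$. For almost every $X$, $f_0$ dominates
all $X$-computable functions and, by the zero--one law, every class $\Tot(\Phi)$ of
positive measure contains a finite variation of $X$. Let $Q_0$ be a closed class of
positive measure consisting of such $X$. Fix $\ell_0<\ell_1<\cdots$ with
$\rho(\ell_i)\ge4^i$. We build closed classes $Q_0\supseteq Q_1\supseteq\cdots$ such
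that
\begin{equation}\label{eq:keep}
\mu(Q_{i+1}\cap[\sigma])\ge\tfrac14\,\mu(Q_i\cap[\sigma])
\quad\text{whenever }|\sigma|=\ell_i .
\end{equation}
To \emph{remove} a measurable class $E$ from $Q_i$ is to choose
$Q_{i+1}\subseteq Q_i\smallsetminus E$ satisfying \eqref{eq:keep}. By inner
regularity, this is possible if $E$ takes up at most two thirds of the measure of
each $Q_i\cap[\sigma]$ with $|\sigma|=\ell_i$. We also choose numbers
$x_0\le t_0<x_1\le t_1<\cdots$, and put
\[
f(n)=\min(f_0(n),t_j)\quad\text{for }x_{j-1}<n\le x_j ,
\]
where $x_{-1}=t_{-1}=-1$. This $f$ is nondecreasing.

\emph{Stage $k$.} Let $Q_i$ be the last class defined, and let $\delta$ be the least
positive value of $\mu(Q_i\cap[\sigma])$ for $|\sigma|=\ell_i$. For $e\le k$, fix a
rational $q_e$ with
\[
\mu(\Tot(\Phi_e))-\frac{\delta}{4(k+1)}<q_e<\mu(\Tot(\Phi_e)).
\]
Let $C_e(x,s)$ be the class of $X$ such that for all $n\le x$, $\Phi_e^X(n)$
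converges within $s$ steps to a value at most $s$. Let $h(x)$ be the least $s\ge x$
such that $\mu(C_e(x,s))>q_e$ for all $e\le k$. Then $h$ is computable and
nondecreasing. Put
\[
E(x)=\bigcup_{e\le k}\bigl(\Tot(\Phi_e)\smallsetminus C_e(x,h(x))\bigr).
\]
Both $\Tot(\Phi_e)$ and $C_e(x,h(x))$ lie in $\bigcup_sC_e(x,s)$, whose measure tends
to $\mu(\Tot(\Phi_e))$ as $x\to\infty$. Hence $\limsup_x\mu(E(x))\le\delta/4$.

Choose an infinite set $I$ along which the indicator functions of the $E(x)$
converge weakly in $L^2(\mu)$, say to $\phi\ge0$. Then $\int\phi\,d\mu\le\delta/4$,
so the class $\{\phi>1/2\}$ has measure at most $\delta/2$. Remove it from $Q_i$.
For any measurable $Q\subseteq Q_{i+1}$ we now have
\[
\lim_{x\in I}\mu(E(x)\cap Q)=\int_Q\phi\,d\mu\le\tfrac12\mu(Q).
\]
So at each later step, $E(x)$ can be removed for every sufficiently large $x\in I$.

Let $\Phi_d$ compute $h$ without reading its oracle. All members of $[0^d1]$ have the
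same checkpoints $r_0<r_1<\cdots$. Repeat the following $2^{d+2}$ times. For the
next index $j$, pick $x_j\in I$ with $x_j>t_{j-1}$, so large that some $r_p$ lies in
$(x_{j-1},x_j]$ and $E(x_j)$ can be removed from the current class. Remove it, and
set $t_j=h(x_j)$. This ends stage $k$.

\emph{$f$ is not u.a.e.\ dominating.} For $j$ chosen at stage $k$, let $r_p$ be the
last checkpoint in $(x_{j-1},x_j]$. Then $r_{p+2}>h(r_{p+1})\ge t_j$, so
$[0^d1]\subseteq W(r_p,t_j)$. Therefore $u(r_p,f(r_p))\ge u(r_p,t_j)\ge2^{-d-2}$.
Each stage thus adds at least $1$ to $S_u(f)$, and Theorem \ref{thm:main} applies.

\emph{$f$ succeeds on $K=\bigcap_iQ_i$.} Let $X\in K$ and let $\Phi_e^X$ be total. If
$j$ is chosen at a stage $k\ge e$, then $X\notin E(x_j)$, so $\Phi^X_e(n)\le t_j$ for
all $n\le x_j$. Since $f_0$ dominates $\Phi_e^X$, so does $f$.

\emph{$K$ is large.} Let $\nu_0$ be $\mu$ conditioned on $Q_0$. Obtain $\nu_{i+1}$ by
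spreading the mass $\nu_i[\sigma]$ uniformly over $Q_{i+1}\cap[\sigma]$, for each
$\sigma$ of length $\ell_i$. By \eqref{eq:keep} and induction, $\nu_i$ is carried by
$Q_i$ and has density at most $4^i/\mu(Q_0)$. The values $\nu_i[\tau]$ stabilize, and
the limit $\nu$ is a probability measure on $K$. If
$\ell_i\le|\tau|\le\ell_{i+1}$, then
\[
\nu[\tau]=\nu_{i+1}[\tau]\le\frac{4}{\mu(Q_0)}\,\rho(|\tau|)\,2^{-|\tau|}.
\]
So classes of positive $\nu$ measure have positive $\mathcal H^\rho$ measure.

Finally, let $\mu(\Tot(\Phi))>0$. By the choice of $Q_0$ there is a finite set $D$
such that $\{X\in K: X\bigtriangleup D\in\Tot(\Phi)\}$ has positive $\nu$ measure.
The map $X\mapsto X\bigtriangleup D$ preserves both $\mathcal H^\rho$ and Turing
degree, which completes the proof.
\end{proof}

\section{Codes for sets and their measures}\label{sec:codes}

Our base theory is $\RCAs$ \cite{SS}, in which the $\Sigma^0_1$ induction of $\RCA$
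is replaced by $\Sigma^0_0$ induction and the totality of exponentiation. It proves
$\Sigma^0_1$ bounding. The following conventions are those of
\cite[Section 4]{KMS}, restated in terms of clopen sets. Clopen sets are coded by
finite sets of strings, and $q,r$ range over the rationals.

A \emph{closed set} $C$ is a decreasing sequence of clopen sets $C_s$, and
$\mu(C)\ge q$ means that $\mu(C_s)\ge q$ for all $s$. An \emph{$F_\sigma$ set} $F$ is
a sequence of closed sets $F^m$, which we make increasing by taking finite unions.
Here $\mu(F)\ge q$ means that for each $r<q$, some $\mu(F^m)\ge r$. A
\emph{$G_\delta$ set} $G$ is a double sequence of clopen sets $G_{k,s}$, increasing
in $s$, with $X\in G$ if $\forall k\exists s\,(X\in G_{k,s})$. Here $\mu(G)\ge q$
means that for all $m$ and $r<q$ there is an $s$ with
$\mu(\bigcap_{k\le m}G_{k,s})>r$.

Positive measure means measure at least $q$ for some $q>0$. Two measures are equal
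if they have the same rational lower bounds. All of these statements are
arithmetical in the codes. Inclusion, on the other hand, refers to the elements of
the sets. We write $\WWKL$ for the statement that closed sets of positive measure
have elements, so that $\WWKLz=\RCA+\WWKL$.

A function $f$ determines a closed subset and an $F_\sigma$ subset of a $G_\delta$
set $G$:
\[
G[f]=\bigcap_kG_{k,f(k)},\qquad G\langle f\rangle=\bigcup_mG[\max(f,m)].
\]
The following is positive measure domination, written as an axiom.

\begin{defn}
$\PMD$ states that for every $G_\delta$ set $G$ of positive measure, there is an $f$
such that $\mu(G[f])>0$.
\end{defn}

Clearly $\PMD$ implies $\POS$. It is provable in $\ACA$: if $\mu(G)\ge\delta$, choose
$f(k)$ so that $G_{k,f(k)}$ exhausts $\bigcup_sG_{k,s}$ up to measure
$\delta2^{-k-2}$. We will use the following standard facts about $\ACA$.

\begin{thm}[Yu \cite{Yu}]\label{thm:yu}
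For each fixed finite Borel rank, $\ACA$ proves that Lebesgue measure exists and is
monotone and countably additive on the sets of that rank, and that each such set
lies between an $F_\sigma$ set and a $G_\delta$ set of the same measure. In
particular, this applies to the class defined by any given arithmetical formula.
\end{thm}

\section{Working in \texorpdfstring{$\RCA$}{RCA0}}\label{sec:rca}

In this section we draw consequences from $\PMD$ alone. The plan is to prove
arithmetical induction first. We can then argue in a larger model, which satisfies
$\ACA$. The conclusion transfers back because Lemma \ref{lem:window} does not change
the function. We begin by recovering $\RCA$, with an argument modeled on the proof
of $\Sigma^0_2$ bounding in \cite{ADR}.

\begin{lem}[$\RCAs$]\label{lem:sigma1}
$\PMD$ implies $\Sigma^0_1$ induction.
\end{lem}

\begin{proof}
Suppose that $\exists y\,\theta(i,y)$, with $\theta$ bounded, holds for $i=0$, is
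preserved by successor, and fails for $i=a$. Let $c(n)$ be the least $i\le a$ with
no witness $y\le n$. Then $c$ is nondecreasing. It has no largest value, because
$c(n)$ is either $0$ or the successor of a number with a witness, and so has a
witness itself.

Take distinct cylinders $D_0,\dots,D_a$ of length $a$, and let
$G_{k,s}=\bigcup_{k\le n\le s}D_{c(n)}$. Since
$D_{c(m)}\subseteq\bigcap_{k\le m}G_{k,m}$, we have $\mu(G)\ge2^{-a}$. But for any
$f$ there is a $k$ with $c(k)>c(f(0))$, and then
$G_{0,f(0)}\cap G_{k,f(k)}=\emptyset$. This contradicts $\PMD$.
\end{proof}

\begin{lem}[$\RCA+\PMD$]\label{lem:series}
For every array $w$, there are a number $C$ and a nondecreasing function $f$ with
$f(x)\ge x$ such that $\sum_{x\le m}w(x,f(x))\le C$ for all $m$.
\end{lem}

\begin{proof}
Let $G_{x,n}=\{X:X^{[x]}\notin L_{w(x,n)/2}\}$. For every $m$,
\[
\mu\Bigl(\bigcap_{x\le m}G_{x,m}\Bigr)\ge1-\frac12\sum_{x\le m}w(x,m)\ge\frac12 .
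\]
So $\PMD$ gives $f$ and $\delta>0$ with $\mu(G[f])\ge\delta$. Increasing $f$ only
enlarges $G[f]$, so we may assume that $f$ is nondecreasing and $f(x)\ge x$. Put
$a_x=w(x,f(x))/2$. By independence,
\[
\delta\le\prod_{x\le m}(1-a_x)\le\prod_{x\le m}(1+a_x)^{-1}
\le\Bigl(1+\sum_{x\le m}a_x\Bigr)^{-1}.
\]
Any $C\ge2/\delta$ will do.
\end{proof}

\begin{lem}[$\RCA+\PMD$]\label{lem:pi2}
Let $\varphi(e)$ be a $\Pi^0_2$ formula with parameters.
\begin{enumerate}
\item The set $\{e<a:\varphi(e)\}$ exists for every $a$.
\item $\varphi(e)$ is equivalent to a $\Sigma^0_2$ formula with additional set
parameters.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\varphi(e)$ as $\forall i\exists y\,\theta(e,i,y)$. Let $\ell(e,x)$ be the
largest $j\le x$ such that $(\forall i<j)(\exists y\le x)\,\theta(e,i,y)$, and let
$R_e=\{x:\ell(e,x)<\ell(e,x+1)\}$. Then $\varphi(e)$ holds if and only if $R_e$ is
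unbounded. For $x\le n$, put
\[
w(x,n)=\sum\bigl\{2^{-e-1}: e\le x\text{ and }x=\max(R_e\cap[0,n])\bigr\}.
\]
For fixed $n$, each $e$ contributes to at most one $x$, so this defines an array.
Take $C$ and $f$ from Lemma \ref{lem:series}.

Call $x$ \emph{late for $e$} if $e\le x$ and $x=\max(R_e\cap[0,f(x)])$. If $R_e$ is
bounded and has an element $\ge e$, then its maximum is late for $e$. Fix $a$. If $x$
is late for some $e<a$, then $w(x,f(x))\ge2^{-a}$, so any finite set of such $x$ has
at most $C2^a$ elements. By $\Sigma^0_1$ induction, these $x$ have an upper bound
$b\ge a$.

It follows that for $e<a$, $\varphi(e)$ holds if and only if $R_e$ has an element
greater than $b$. Bounded $\Sigma^0_1$ comprehension now gives (1). It also follows
that for every $e$,
\[
\varphi(e)\ \Leftrightarrow\ (\exists x\ge e)\bigl(x\in R_e\wedge
(\forall y\ge x)(y\text{ is not late for }e)\bigr),
\]
which gives (2).
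\end{proof}

We now iterate this lemma. The idea of iterating a highness principle to gain
induction appears in the study of the principle $\mathsf{DOM}$ by H\"olzl, Raghavan,
Stephan and Zhang \cite{HRSZ}. For a model $\M=(M,\mathcal S)$, let
$\Mbar=(M,\overline{\mathcal S})$, where $\overline{\mathcal S}$ consists of the
subsets of $M$ that are arithmetically definable with parameters from $\M$.

\begin{prop}\label{prop:closure}
Let $\M\vDash\RCAs+\PMD$. Every set in $\overline{\mathcal S}$ is
$\Pi^0_2$-definable with parameters from $\M$, and $\Mbar\vDash\ACA$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sigma1}, $\M\vDash\RCA$. The relations on $M$ that are
$\Pi^0_2$-definable over $\M$ include the atomic ones, and are closed under
conjunction and universal number quantification. By Lemma \ref{lem:pi2}(2) they are
closed under negation. So they include all arithmetical relations. By Lemma
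\ref{lem:pi2}(1), every set in $\overline{\mathcal S}$ satisfies induction.
Arithmetical comprehension holds in $\Mbar$ by definition.
\end{proof}

\begin{thm}\label{thm:pmd}
$\RCAs+\PMD$ proves the following.
\begin{enumerate}
\item Induction for each arithmetical formula.
\item For every $A$ there is one $f$ such that $\mu(G\langle f\rangle)=\mu(G)$ for
all $G_\delta$ sets $G$ with codes computable from $A$. Moreover, $\REG$ and $\Geps$
hold.
\item For each arithmetical formula $\varphi(X)$ with parameters, there are an
$F_\sigma$ set $F$ and a $G_\delta$ set $G$ such that
$F\subseteq\{X:\varphi(X)\}\subseteq G$ and $\mu(F)=\mu(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\M=(M,\mathcal S)$ be a model of $\RCAs+\PMD$. Part (1) is contained in
Proposition \ref{prop:closure}. For the other parts we use Theorem \ref{thm:yu} in
$\Mbar$. Arithmetical and $\Pi^1_1$ statements with parameters in $\mathcal S$ pass
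from $\Mbar$ down to $\M$.

(2) Given $A\in\mathcal S$, apply Lemma \ref{lem:series} to $u^A$ to get
$f\in\mathcal S$. Now work in $\Mbar$, where the series $S_{u^A}(f)$ converges. Given
$G\le_T A$, choose $e$ so that $\Phi_e^{A\oplus X}(k)$ is the least $s$ with
$X\in G_{k,s}$. If $X\in G\smallsetminus G\langle f\rangle$, then this function is
total and not dominated by $f$. By the last paragraph of the proof of Lemma
\ref{lem:window}, $0^e1X\in W(x,f(x))$ for unboundedly many $x$. So for every $m$,
\[
\mu(G\smallsetminus G\langle f\rangle)\le2^{e+1}\sum_{x\ge m}2u^A(x,f(x)).
\]
The right side tends to $0$. Hence $\mu(G\langle f\rangle)=\mu(G)$, and the measures
of the closed sets $G[\max(f,m)]$ tend to $\mu(G)$. These are arithmetical
statements, so they hold in $\M$.

(3) In $\Mbar$, the class $\mathcal A=\{X:\varphi(X)\}$ has an $F_\sigma$ subset
$E=\bigcup_mE^m$ of the same measure. We have $X\in E^m$ if and only if $[\sigma]$
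meets $E^m_{|\sigma|}$ for every initial segment $\sigma$ of $X$. By Proposition
\ref{prop:closure}, the relation ``$[\sigma]$ meets $E^m_{|\sigma|}$'' has the form
$\forall i\exists y\,\theta(m,\sigma,i,y)$, where $\theta$ is bounded and has
parameters from $\M$. Define $G_\delta$ sets $G^m$ by
\[
G^m_{\langle\ell,i\rangle,s}=\bigcup\bigl\{[\sigma]:|\sigma|=\ell\text{ and }
(\exists y\le s)\,\theta(m,\sigma,i,y)\bigr\}.
\]
The sequence of these codes belongs to $\mathcal S$, and in $\Mbar$ the sets $G^m$
and $E^m$ have the same elements. By (2), there is one $f\in\mathcal S$ with
$\mu(G^m\langle f\rangle)=\mu(G^m)$ for all $m$. Then
$F=\bigcup_mG^m\langle f\rangle$ has a code in $\mathcal S$, and $\Mbar$ satisfies
$F\subseteq\mathcal A$ and $\mu(F)=\mu(\mathcal A)$.

Apply the same argument to $\neg\varphi$ and take the complement to obtain $G$. The
two inclusions are $\Pi^1_1$ and $\mu(F)=\mu(G)$ is arithmetical, so they hold in
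$\M$.
\end{proof}

Part (3) covers every finite Borel rank, and it cannot be extended to all Borel
sets. The class $\bigcup_{n\in\emptyset^{(\omega)}}[0^n1]$ has a computable Borel
code of infinite rank, and its measure is not arithmetical. So no $F_\sigma$ set of
that measure is coded in the $\omega$-model of arithmetical sets, although this
model satisfies $\ACA$. See \cite{Si09} for the transfinite levels.

\section{Working with and without \texorpdfstring{$\WWKL$}{WWKL}}\label{sec:wwkl}

It remains to compare $\POS$ with $\PMD$.

\begin{lem}[$\RCAs$]\label{lem:wwkl}
$\WWKL+\POS$ implies $\PMD$.
\end{lem}

\begin{proof}
Let $\mu(G)>0$, and take a closed $C\subseteq G$ with $\mu(C)\ge\delta>0$. For each
$k$, the sequence $\langle C_s\smallsetminus G_{k,s}\rangle_s$ codes a closed set
with no elements. By $\WWKL$, there is a least $s=f(k)$ with
$\mu(C_s\smallsetminus G_{k,s})<\delta2^{-k-2}$. Given $m$, use $\Sigma^0_1$ bounding
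to find $s\ge f(0),\dots,f(m)$. Then
\[
\mu\Bigl(\bigcap_{k\le m}G_{k,f(k)}\Bigr)\ge\mu(C_s)-
\sum_{k\le m}\mu(C_{f(k)}\smallsetminus G_{k,f(k)})\ge\delta/2 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:strength}
$\RCAs+\WWKL+\POS$ proves all three parts of Theorem \ref{thm:pmd}. This theory
coincides with $\WWKLz+\REG$. It has the same $\Pi^1_1$ theorems as $\ACA$, and its
first order part is Peano arithmetic.
\end{thm}

\begin{proof}
The first claim follows from Lemma \ref{lem:wwkl}. The second follows from the
first, since $\REG$ implies $\POS$. The theory is contained in $\ACA$. Conversely, a
$\Pi^1_1$ sentence that fails in a model $\M$ of the theory also fails in $\Mbar$,
which satisfies $\ACA$ by Proposition \ref{prop:closure}. Finally, the first order
part of $\ACA$ is Peano arithmetic \cite[Section IX.1]{SOSOA}.
\end{proof}

When $\WWKL$ fails, there are closed sets of large measure with no elements, and
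these are subsets of everything. This is how $\POS$ is satisfied by the computable
sets in \cite{KMS}, and Westrick \cite{We} observed the same phenomenon for Borel
measurability. Together with Theorem \ref{thm:pmd}, it gives an exact form of the
second half of Theorem \ref{thm:kms}. Let $\EQ$ be the statement that every
$G_\delta$ set has the same measure as some $F_\sigma$ set, with no inclusion
required.

\begin{thm}[$\RCA$]
\leavevmode
\begin{enumerate}
\item $\POS$, $\Geps$ and $\neg\WWKL\vee\PMD$ are equivalent.
\item The implication $\POS\to\REG$ is equivalent to $\WWKL\vee\EQ$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $\WWKL$ fails, and let $C$ be a closed set with no elements and
$\mu(C)\ge\delta>0$. Define closed sets $N^m$ by
\[
N^m_s=\{X:(\exists j<m)\ X^{[j]}\in C_s\}.
\]
By independence, $\mu(N^m)\ge1-(1-\delta)^m$. By $\Sigma^0_1$ bounding, $N^m$ has no
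elements. So the sets $N^m$ witness $\Geps$ for every $G$. Furthermore, for any
$F_\sigma$ set $F$, the $F_\sigma$ set $\bigcup_m(F^m\cap N^m)$ has the same measure
as $F$ and no elements. Thus $\neg\WWKL$ implies both $\Geps$ and
$\EQ\leftrightarrow\REG$.

For (1), $\Geps$ clearly implies $\POS$, and $\POS$ implies $\neg\WWKL\vee\PMD$ by
Lemma \ref{lem:wwkl}. Each disjunct implies $\Geps$, by the previous paragraph and
Theorem \ref{thm:pmd}. For (2), if $\WWKL$ holds, then both sides hold by Theorem
\ref{thm:strength}. If it fails, then $\POS$ holds, and both sides are equivalent to
$\EQ$.
\end{proof}

\end{document}
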